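\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\Pc{\mathcal P}
\def\Fc{\mathcal F}
\def\Kc{\mathcal K}
\def\Lc{\mathcal L}
\def\eps{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\title{\Large\bf Classification of stable moment-constrained\\ optimal transport problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which conditional moment constraints make optimal transport stable in its marginals. Let $Y$ be a path-connected Polish space, let $\Phi:Y\to\R^n$ be continuous, and consider couplings $\mu(dx)\pi_x(dy)$ with $\int\Phi\,d\pi_x=x$. We prove that this problem is stable if and only if $1,\Phi_1,\dots,\Phi_n$ span a Chebyshev space of dimension at most three. Thus martingale transport on a path-connected subset of $\R^d$ is stable exactly when the subset is an interval or a strictly convex planar curve. On the line, one may prescribe the conditional mean and variance, but not also the third moment. In the stable cases the approximation holds in the adapted topology, without any irreducibility or density assumption. On the line it extends to two-sided bounds on the mean or on the variance, which cover supermartingales and martingales with uncertain volatility. For variance constraints on a compact interval, the optimal modulus of continuity is $\sqrt{\eps\log(1/\eps)}$.
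\end{abstract}

\tableofcontents

\section{Introduction}

Many transport problems in robust finance restrict finitely many moments of the conditional law of the target. Let $X,Y$ be Polish spaces, let $\Phi:Y\to\R^n$ be continuous, and let $x\mapsto A(x)\subset\R^n$ have convex values and a closed graph. Writing couplings as $\pi(dx,dy)=\mu(dx)\pi_x(dy)$, set
\[
\Pi_A(\mu,\nu):=\Big\{\pi\in\Pi(\mu,\nu):\ \int_Y\Phi\,d\pi_x\in A(x)\ \text{ for $\mu$-a.e. }x\Big\}.
\]
For a cost $C$ that may depend on the conditional law, as in \cite{GRST}, the associated weak transport problem is
\begin{equation}\label{eq:problem}
V^C(\mu,\nu):=\inf_{\pi\in\Pi_A(\mu,\nu)}\int_X C(x,\pi_x)\,\mu(dx).
\end{equation}

With $\Phi(y)=y$, the choice $A(x)=\{x\}$ gives \emph{martingale optimal transport} (MOT) \cite{BHP,BJ}, and $A(x)=(-\infty,x]$ gives \emph{supermartingale transport} \cite{NS}. A second moment function appears as soon as one has information on volatility. Bounds on the variance correspond to $\Phi(y)=(y,y^2)$, see \cite{BZZ} for related problems, and the dispersion constraint for the VIX \cite{Guyon} corresponds to $\Phi(y)=(y,-\log y)$. Duality for general moment constraints is studied in \cite{CMS}.

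\subsection{Main contribution}

Marginals are only ever known approximately, so one wants \eqref{eq:problem} to depend continuously on them. For MOT on the line this was proved by Backhoff-Veraguas and Pammer \cite{BP} and by Wiesel \cite{Wiesel}. Beiglb\"ock, Jourdain, Margheriti and Pammer \cite{BJMP1,BJMP2} showed that every martingale coupling can be approximated in the adapted topology. Jourdain and Pammer \cite{JP} allowed an extra information variable, and Deng, Guo and Norgilas \cite{DGN} treated supermartingales. In each of these results the kernel is subject to one scalar constraint.

With two or more constraints the picture changes. Br\"uckerhoff and Juillet \cite{BrJ} showed that MOT in $\R^2$ is unstable, and Beiglb\"ock, Hasenbichler and Pammer \cite{BHaP} found instability even for irreducible marginals converging in total variation. Ercan \cite{Ercan} and Mattesini and Wiesel \cite{MW} recover stability in $\R^d$ for special marginals, for which some martingale coupling dominates a multiple of the product measure.

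We ask which constraints are stable for \emph{all} marginals.

\begin{itemize}
\item For equality constraints on a path-connected space, Theorem~\ref{thm:class} gives the complete answer. Besides the trivial constraint and the one-dimensional martingale constraint, there is exactly one further stable family: two moments for which $\Phi$ traces a strictly convex curve.
\item Theorem~\ref{thm:band} extends the positive result to inequality constraints on the line. It proves stability for martingales whose conditional variance lies in a prescribed band, and it contains the approximation theorems of \cite{BJMP1,JP,DGN}.
\item Theorem~\ref{thm:rate} gives the optimal modulus of continuity for variance constraints on a compact interval, uniformly over all marginals.
\end{itemize}

\paragraph{Organization of the paper.}
The results are stated in Section~\ref{sec:main}. Section~\ref{sec:pos} proves the approximation theorems and Section~\ref{sec:class} the classification. Two standard facts on random measures are proved in Appendix~\ref{sec:app}.

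\subsection{Preliminaries}

\paragraph{Measures.}
We write $p(f)=\int f\,dp$. The space $\Pc(Y)$ of probability measures carries the weak topology. The space $\Pc_\Phi(Y)$ consists of those $p$ with $p(|\Phi|)<\infty$, and $p^k\to p$ in $\Pc_\Phi(Y)$ means that $p^k\to p$ weakly and $p^k(|\Phi|)\to p(|\Phi|)$. The barycentre of a probability measure on a Euclidean space is $\bar p$. The Wasserstein distance of order one between measures of equal mass is $W$. The \emph{intensity} $\E p$ of a random measure $p$ is given by $(\E p)(f)=\E[p(f)]$.

\paragraph{Adapted topology.}
For $\pi\in\Pi(\mu,\nu)$, let $J(\pi)$ be the law of $(\xi,\pi_\xi)$ with $\xi\sim\mu$. We say that $\pi^k\to\pi$ in the \emph{adapted topology} if $J(\pi^k)\to J(\pi)$ weakly on $X\times\Pc(Y)$. If the marginals converge in the Wasserstein distance of order $r$, this is equivalent to convergence in the adapted Wasserstein distance $\mathcal{AW}_r$; see \cite{BJMP1}.

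\paragraph{Chebyshev spaces.}
An $N$-dimensional space of continuous functions on $Y$ is a \emph{Chebyshev} (or Haar) space if each of its nonzero elements has at most $N-1$ zeros. Equivalently, the evaluations at any $N$ distinct points are linearly independent.

\section{Main results}\label{sec:main}

\subsection{The classification}

A sequence $(\mu^k,\nu^k)\to(\mu,\nu)$ is \emph{admissible} if $\mu^k\to\mu$ weakly, $\nu^k\to\nu$ in $\Pc_\Phi(Y)$, and $\Pi_A(\mu^k,\nu^k)\ne\emptyset$ for all $k$.

\begin{definition}
The constraint is \emph{stable} if, along every admissible sequence, each $\pi\in\Pi_A(\mu,\nu)$ is the limit in the adapted topology of some $\pi^k\in\Pi_A(\mu^k,\nu^k)$.
\end{definition}

\begin{theorem}[Classification]\label{thm:class}
Let $Y$ be a path-connected Polish space and $\Phi:Y\to\R^n$ a continuous map. Let $X=\R^n$ and $A(x)=\{x\}$. The following are equivalent.
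\begin{enumerate}[(i)]
\item The constraint $\pi_x(\Phi)=x$ is stable.
\item For every $c\in C_b(X\times Y)$, the value $\inf_{\pi\in\Pi_A}\int c\,d\pi$ is continuous along admissible sequences of finitely supported marginals with a bounded number of atoms.
\item $\Fc:=\operatorname{span}(1,\Phi_1,\dots,\Phi_n)$ is a Chebyshev space of dimension at most three.
\end{enumerate}
\end{theorem}

For example, prescribing the first $n$ conditional moments on $\R$ is stable exactly for $n\le2$. Taking for $\Phi$ the inclusion of a subset of $\R^d$ gives the following statement.

\begin{corollary}
Let $S\subset\R^d$ be closed and path-connected. Martingale transport with second marginals carried by $S$ is stable if and only if $S$ lies in a line, or $S$ lies in a plane and has no three collinear points.
\end{corollary}

\subsection{Inequality constraints and the optimal modulus}

\begin{theorem}[Approximation under band constraints]\label{thm:band}
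Let $X$ be Polish and let $Y\subset\R$ be a nondegenerate interval. Let $m:X\to\R$ and $\alpha,\beta:X\to[-\infty,\infty]$ be continuous, with $\alpha\le\beta$. The following constraints are stable:
\begin{itemize}
\item[(M)] $\alpha(x)\le\bar\pi_x\le\beta(x)$, with $\Phi=\id$;
\item[(V)] $\bar\pi_x=m(x)$ and $\alpha(x)\le\pi_x(\varphi)\le\beta(x)$, with $\Phi=(\id,\varphi)$, where $\varphi:Y\to\R$ is any continuous strictly convex function.
\end{itemize}
\end{theorem}

Case (M) with $\alpha=-\infty$ and $\beta(x)=x$ is \cite[Theorem~2.1]{DGN}. With $\alpha=\beta$ it gives \cite[Theorem~2.6]{BJMP1} and \cite[Theorem~2.1]{JP}. None of these results is used below. Case (V) covers uncertain volatility, prescribed local volatility, and a prescribed joint law of an index and its VIX.

A uniform adapted estimate has to allow randomised kernels, because a small perturbation of $\mu$ can merge atoms. Let $\Lambda(\mu,\nu)$ be the set of laws of pairs $(\xi,p)$ with $\xi\sim\mu$, $\E p=\nu$ and $p(\Phi)\in A(\xi)$ a.s. It contains $J(\Pi_A(\mu,\nu))$. We equip it with the Wasserstein distance for the metric $|x-x'|+W(p,p')$, which extends $\mathcal{AW}_1$.

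\begin{theorem}[Optimal modulus]\label{thm:rate}
Consider {\rm(V)} with $Y=[-1,1]$, $\varphi(y)=y^2$, and $X$ the set of all triples $(m,\alpha,\beta)$ with $|m|\le1$ and $0\le\alpha\le\beta\le1$. There is a universal constant $c_0$ with the following property. If $\Lambda(\mu',\nu')\neq\emptyset$ and $W(\mu,\mu')+W(\nu,\nu')\le\eps$ for some $\eps\in(0,1/e]$, then
\[
\operatorname{dist}\big(P,\Lambda(\mu',\nu')\big)\le c_0\sqrt{\eps\log(1/\eps)}\qquad\text{for every }P\in\Lambda(\mu,\nu).
\]
This order is attained along a sequence $\eps\to0$, even with $\alpha=\beta$ and $\nu=\nu'$.
\end{theorem}

By Jensen's inequality, the same upper bound holds for $|V^C(\mu,\nu)-V^C(\mu',\nu')|$ when both problems are feasible and $C$ is $1$-Lipschitz and convex in its second argument.

\begin{remark}[Context and novelty]
The proofs in \cite{BJMP1,DGN} use potential functions and irreducible intervals. Ours uses linear programming duality and a standard fact about polygons \cite{DRS}: a function on the vertices is, up to an affine function, a sum of convex folds along non-crossing diagonals. Our main step shows that the total strength of the folds can be capped at small cost, uniformly over all polygons inscribed in the curve. Removing excess convexity from a dual variable is an idea used on the line by Beiglb\"ock, Lim and Ob{\l}\'oj \cite{BLO}.

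The obstruction for three moments comes from discrete geometry. Athanasiadis, De~Loera, Reiner and Santos \cite{ADRS} found a triangulation of the cyclic $3$-polytope with nine vertices whose regularity depends on where the vertices lie on the moment curve. The configuration in Section~\ref{sec:three} is adapted from theirs. We show that it can be realised on every continuous Chebyshev curve in dimension at least three, and that it forces instability.
\end{remark}

\begin{remark}[Scope]
Our counterexamples satisfy $\bar\mu^k=\nu^k(\Phi)$. Hence (iii) is also necessary for stability of the componentwise constraint $\pi_x(\Phi)\le x$, although we do not classify all inequality constraints.

In (V) it matters that the \emph{joint} law of mean and variance is given. On $\{-1,0,1\}$, the means $0,\frac12$ can be paired with the variances $\frac12,\frac34$ in either order, and equal weights give the same target law. One pairing disappears when $\frac34$ is increased. So prescribing the two laws separately is unstable.
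\end{remark}

\subsection{Values, optimisers and $C$-monotonicity}

Call $\pi\in\Pi_A(\mu,\nu)$ \emph{$C$-monotone} if $J(\pi)$ is concentrated on a set $\Gamma$ such that $\sum_iC(x_i,p_i)\le\sum_iC(x_i,q_i)$ for all finite families $(x_i,p_i)\in\Gamma$ and $q_i\in\Pc_\Phi(Y)$ with $\sum_iq_i=\sum_ip_i$ and $q_i(\Phi)\in A(x_i)$. The next result follows from stability by the arguments of \cite{BJMP2}.

\begin{corollary}\label{cor:value}
Assume that the constraint is stable. Let $C:X\times\Pc_\Phi(Y)\to\R$ be continuous and convex in its second argument, with $|C(x,p)|\le K(1+\zeta(x)+p(|\Phi|))$ for a constant $K$ and a continuous $\zeta\ge0$. Let $(\mu^k,\nu^k)\to(\mu,\nu)$ be admissible, with $\mu^k(\zeta)\to\mu(\zeta)$ and all these integrals finite. Then the infima are attained, $V^C(\mu^k,\nu^k)\to V^C(\mu,\nu)$, and weak limit points of minimisers are minimisers. Moreover, every $C$-monotone $\pi\in\Pi_A(\mu,\nu)$ is optimal.
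\end{corollary}

\begin{proof}
Let $\pi^k\in\Pi_A(\mu^k,\nu^k)$. By Lemma~\ref{lem:tight}, the laws $J(\pi^k)$ are tight on $X\times\Pc_\Phi(Y)$, and $C$ is uniformly integrable under them. If a subsequence converges to the law of $(\xi,p)$, the costs converge to $\E C(\xi,p)$. The couplings then converge weakly to the element of $\Pi_A(\mu,\nu)$ with kernel $\E[p\mid\xi]$, whose cost is at most $\E C(\xi,p)$ by Jensen's inequality. This gives attainment and lower semicontinuity. Applying the same argument to an adapted approximation of a minimiser gives upper semicontinuity, and the claim on limit points follows.

Let $\pi$ be $C$-monotone and let $\xi_i$ be i.i.d.\ with law $\mu$. Put $\hat\mu^k=\frac1k\sum_{i\le k}\delta_{\xi_i}$ and $\hat\nu^k=\frac1k\sum_{i\le k}\pi_{\xi_i}$. Almost surely, this sequence satisfies the assumptions above and $\frac1k\sum_{i\le k}C(\xi_i,\pi_{\xi_i})\le V^C(\hat\mu^k,\hat\nu^k)$. Now let $k\to\infty$.
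\end{proof}

\section{Proofs of Theorems \ref{thm:band} and \ref{thm:rate}}\label{sec:pos}

A set $S\subset\R^2$ with at least three points is \emph{in convex position} if each of its points is extreme in $\conv S$. The core of the argument is the following estimate. In it, $p$ is the kernel to be approximated and $q$ is any kernel that is feasible for the perturbed marginals.

\begin{proposition}\label{prop:core}
Let $S\subset\R^2$ be compact and in convex position. For every $\eta\in(0,1]$ there is $M_\eta<\infty$ with the following property. For any random elements $p,q$ of $\Pc(S)$ on a common probability space, there is a random element $p'$ of $\Pc(S)$ such that $\bar p'=\bar q$ a.s., $\E p'=\E q$, and
\[
\E W(p,p')\le\eta+M_\eta\big(\E|\bar p-\bar q|+W(\E p,\E q)\big).
\]
For the parabola $S=\{(y,y^2):|y|\le1\}$ one can take $M_\eta=O(\eta^{-1}\log(2/\eta))$.
\end{proposition}

We prove it in Sections~\ref{sec:aux}--\ref{sec:dual}. Section~\ref{sec:unbounded} removes compactness, and Section~\ref{sec:bands} reduces inequality constraints to equalities.

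\subsection{Chords and stopping}\label{sec:aux}

Let $S$ be as in Proposition~\ref{prop:core}, with diameter $D$. A \emph{chord} is a segment $\gamma=[a,b]$ with distinct endpoints in $S$. Its line meets $\conv S$ exactly in $\gamma$. Let $\ell_\gamma$ be an affine function with unit gradient that vanishes on $\gamma$; we choose its sign when needed. Put
\[
d_\gamma(y):=\operatorname{dist}(y,\{a,b\}),\qquad
G_\gamma(p):=p(|\ell_\gamma|)-|\ell_\gamma(\bar p)|=2\min\{p(\ell_\gamma^+),p(\ell_\gamma^-)\}.
\]
For two probability measures on $\{a,b\}$, the distance $W$ equals the distance between the barycentres. Projecting onto the nearest endpoint therefore gives
\begin{equation}\label{eq:proj}
W(p,p')\le2p(d_\gamma)+2p'(d_\gamma)+|\bar p-\bar p'|.
\end{equation}

\begin{lemma}\label{lem:two}
For every $\eta\in(0,1]$ there is $\kappa_\eta\ge1$ such that, for all chords $\gamma$ and all $p,p'\in\Pc(S)$,
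\[
W(p,p')\le\eta+\kappa_\eta\big(p(|\ell_\gamma|)+p'(|\ell_\gamma|)+|\bar p-\bar p'|\big).
\]
For the parabola, $\kappa_\eta=O(1/\eta)$.
\end{lemma}

\begin{proof}
Otherwise compactness yields two different measures with the same barycentre, both carried by the intersection of $S$ with one line. This is impossible, since that intersection has at most two points. On the parabola, $d_\gamma^2$ is at most a constant times $|\ell_\gamma|$, and the claim follows from \eqref{eq:proj} and $d_\gamma\le\eta/4+d_\gamma^2/\eta$.
\end{proof}

\begin{lemma}\label{lem:close}
For all $\rho,\eta'>0$ there are $\delta,K'>0$ such that the following holds whenever the endpoints of two chords $\gamma,\gamma'$ can be matched within distance $\delta$.
\begin{enumerate}[(a)]
\item $|G_\gamma(p)-G_{\gamma'}(p)|\le\rho$ for all $p\in\Pc(S)$.
\item If some $x\in\conv S$ satisfies $\ell_\gamma(x)\le-\rho$ and $\ell_{\gamma'}(x)\le-\rho$, then $d_\gamma\le\eta'+K'\ell_{\gamma'}^+$ on $S\cap\{\ell_\gamma>0\}$.
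\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that there are counterexamples for $\delta=1/k$ and $K'=k$. Along a subsequence, both chords converge to a segment $[a,b]$, and the affine functions converge to $\ell,\ell'$. In case (b), the points $x_k$ and the offending points $y_k$ converge to $x,y$ with
\[
\ell(x),\ell'(x)\le-\rho,\qquad \ell(y)\ge0\ge\ell'(y),\qquad y\in S\setminus\{a,b\}.
\]
If $a\ne b$, then $\ell=\pm\ell'$, which excludes a failure of (a). In (b) the signs agree because of $x$. Then $a,b,y$ are three collinear points of $S$, a contradiction.

Let $a=b$. A segment in $\conv S$ along which $\ell_{\gamma_k}$ changes sign meets $\gamma_k$. Any limit of such segments contains the extreme point $a$, and so has $a$ as an endpoint. For $[x_k,y_k]$ this is a contradiction, which settles (b). It also shows that $\ell$ does not change sign on $S$, and the same holds for $\ell'$. Hence $G_{\gamma_k}$ and $G_{\gamma_k'}$ tend to zero uniformly, which settles (a).
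\end{proof}

Now let $S_0\subset S$ be finite with at least three points, and let $T$ be the set of diagonals of a triangulation of the polygon $\conv S_0$. Let $p\in\Pc(S_0)$ and $x=\bar p$. We denote by $p^\circ$ the measure with barycentre $x$ on the vertices of a triangle that contains $x$. It satisfies $G_\gamma(p^\circ)=0$ for all $\gamma\in T$.

Choose the signs so that $\ell_\gamma(x)\le0$, and call $H_\gamma:=S_0\cap\{\ell_\gamma>0\}$ the \emph{far side} of $\gamma$. Then $G_\gamma(p)=2p(\ell_\gamma^+)$. The following operation empties the far side. Put
\[
s:=p(\ell_\gamma^+)/p(\ell_\gamma^-)\in[0,1],\qquad \chi:=p|_{H_\gamma}+s\,p|_{\{\ell_\gamma<0\}},
\]
with $0/0=0$. Since $\chi(\ell_\gamma)=0$, there is a measure $\tilde\chi$ on the endpoints of $\gamma$ with the same mass and first moment as $\chi$. We say that $\tilde p:=p-\chi+\tilde\chi$ is obtained by \emph{stopping $p$ at $\gamma$}.

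\begin{lemma}\label{lem:stop}
Stopping at $\gamma\in T$ preserves the barycentre, gives $\tilde p(H_\gamma)=0$, adds mass only at the endpoints of $\gamma$, and increases no $G_{\gamma'}$ with $\gamma'\in T$. Moreover,
\[
W(p,\tilde p)\le2\chi(d_\gamma)\qquad\text{and}\qquad\chi(|\ell_\gamma|)=G_\gamma(p).
\]
\end{lemma}

\begin{proof}
Diagonals in $T$ do not cross, so $\ell_{\gamma'}$ does not change sign on $\gamma$. Thus $\tilde\chi(|\ell_{\gamma'}|)=|\chi(\ell_{\gamma'})|\le\chi(|\ell_{\gamma'}|)$. The distance bound is \eqref{eq:proj}, scaled by the mass of $\chi$. The other claims hold by construction.
\end{proof}

\subsection{Truncation of the dual variable}

\begin{lemma}\label{lem:trunc}
For every $\eta\in(0,1]$ there is $M$, depending only on $S$ and $\eta$, such that for all $S_0$, $T$ and weights $(\lambda_\gamma)_{\gamma\in T}\ge0$ there are weights $0\le\lambda'_\gamma\le\lambda_\gamma$ with the following properties.
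\begin{enumerate}[(a)]
\item Up to an affine function, $\sum_T\lambda'_\gamma|\ell_\gamma|$ is $M$-Lipschitz on $\conv S$.
\item For every $p\in\Pc(S_0)$ there is $\tilde p\in\Pc(S_0)$ with the same barycentre and
\[
W(p,\tilde p)+\sum_T\lambda_\gamma G_\gamma(\tilde p)\le\eta+\sum_T\lambda'_\gamma G_\gamma(p).
\]
\end{enumerate}
For the parabola, $M=O(\eta^{-1}\log(2/\eta))$.
\end{lemma}

In both proofs we choose a set $R\subset T$ and keep $\lambda'=\lambda$ outside $R$. Given $p$, call $\gamma\in R$ \emph{visible} if $H_\gamma$ is maximal for inclusion among the far sides of chords in $R$. We take for $\tilde p$ either $p^\circ$ or the result of stopping successively at all visible chords. Either way, $G_\gamma(\tilde p)=0$ on $R$ and $G_\gamma(\tilde p)\le G_\gamma(p)$ on $T$. So (b) reduces to
\begin{equation}\label{eq:goal}
W(p,\tilde p)\le\eta+\sum_R\lambda'_\gamma G_\gamma(p).
\end{equation}

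\begin{proof}[Proof for general $S$]
Set $\rho=\eta/(8\kappa_{\eta/2})$, $B=2(1+D/\rho)$ and $\eta'=\eta/(2B)$, and take $\delta,K'$ from Lemma~\ref{lem:close}. Partition $S$ into finitely many sets of diameter at most $\delta$. Group the chords into classes according to the sets that contain their endpoints. The number of classes is at most some $n_0=n_0(S,\delta)$. Choose $K$ with
\[
D/K\le\min\{\rho,\ \eta/(2Bn_0K')\}.
\]
Call a class \emph{heavy} if its total $\lambda$-weight exceeds $K$, and scale its weights down to total $K$. Let $R$ be the union of the heavy classes. Then (a) holds with $M=n_0K$.

Fix $p$. If all chords of some heavy class satisfy $G_\gamma(p)>D/K$, the right side of \eqref{eq:goal} exceeds $D$ and we take $\tilde p=p^\circ$. We may therefore choose in each heavy class a chord $\gamma'$ with $G_{\gamma'}(p)\le D/K$.

Suppose that $|\ell_\gamma(x)|\le\rho$ for some $\gamma\in R$. Lemma~\ref{lem:close}(a) gives $G_\gamma(p)\le2\rho$. Hence $p(|\ell_\gamma|)\le3\rho$, while $p^\circ(|\ell_\gamma|)\le\rho$. Lemma~\ref{lem:two} gives $W(p,p^\circ)\le\eta$, and we again take $\tilde p=p^\circ$.

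In the remaining case $\ell_\gamma(x)<-\rho$ for all $\gamma\in R$, and we stop at the visible chords. Since diagonals do not cross, the far sides of visible chords are pairwise disjoint and contain no endpoint of a visible chord. So earlier steps add no mass to $H_\gamma$. At the step for $\gamma$, the bound $\ell_\gamma\le d_\gamma$ gives $s\le\rho^{-1}\int_{H_\gamma}d_\gamma\,dp$. By Lemmas~\ref{lem:stop} and \ref{lem:close}(b), this step costs at most
\[
B\int_{H_\gamma}d_\gamma\,dp\le B\int_{H_\gamma}(\eta'+K'\ell_{\gamma'}^+)\,dp,
\]
where $\gamma'$ is the chosen chord in the class of $\gamma$. By disjointness, the total cost is at most $B(\eta'+n_0K'D/K)\le\eta$.
\end{proof}

\begin{proof}[Proof for the parabola]
Identify a chord with an interval $(a,b)\subset[-1,1]$, of length $L_\gamma=b-a$. Two intervals in $T$ are nested or disjoint. The statement is unchanged if we rescale $\ell_\gamma$ and rescale the weights inversely. So we take $\ell_\gamma=\pm e_\gamma$, where
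\[
e_\gamma(z)=z_2-(a+b)z_1+ab,\qquad\text{that is,}\quad e_\gamma=(y-a)(y-b)\ \text{ on }S.
\]
Then $d_\gamma\le5|e_\gamma|/L_\gamma$ on $S$. By Lemma~\ref{lem:stop}, stopping at $\gamma$ costs at most
\begin{equation}\label{eq:cost}
10\,G_\gamma(p)/L_\gamma,
\end{equation}
whatever stopping steps came before.

\emph{The weights.} Let $\delta=\eta/840$. Call $\gamma$ \emph{short} if $L_\gamma<2\delta$, and put $\lambda'_\gamma=0$ for such chords. For $j\ge2$, consider the chords of $T$ with $j\delta\le L_\gamma<(j+1)\delta$. None of them contains two disjoint ones. They therefore split into chains of nested intervals, and intervals from different chains are disjoint. These chains are the \emph{classes of level $j$}. A class is heavy if its weight exceeds $40/(j\delta)$, in which case we scale it down to that weight. Let $R$ consist of the short chords and the heavy classes.

We have $|e_\gamma|=e_\gamma+2e_\gamma^-$, and on $\conv S$ the function $e_\gamma^-(z)$ vanishes unless $z_1\in(a,b)$. The chords whose interval contains a given point have total $\lambda'$-weight at most
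\[
\sum_{2\le j\le2/\delta}\frac{40}{j\delta}\le\frac{40}\delta\log\frac2\delta .
\]
This proves (a).

\emph{Comparison within a class.} Let $\gamma=(a,b)$ and $\gamma'=(a',b')$ lie in one class of level $j$, so that $|a-a'|+|b-b'|<\delta$. On $S$ we have
\[
e_\gamma^-\le e_{\gamma'}^-+2j\delta^2\mathbf 1_{(a,b)},\qquad e_\gamma^+\le2e_{\gamma'}^++14j\delta^2 .
\]
The first bound follows from $e_\gamma-e_{\gamma'}=(a'-a)(y-b)+(y-a')(b'-b)$. For the second, if $y$ is within $4\delta$ of $[a,b]$, then $e_\gamma\le4(j+5)\delta^2\le14j\delta^2$. For other $y$, each factor of $e_{\gamma'}$ has the same sign as the corresponding factor of $e_\gamma$ and at least $\frac34$ of its size. Consequently
\begin{equation}\label{eq:compare}
G_\gamma(p)\le2G_{\gamma'}(p)+28j\delta^2m_\gamma
\end{equation}
with $m_\gamma=1$. If $e_{\gamma'}(x)\ge0$, then $G_{\gamma'}(p)=2p(e_{\gamma'}^-)$, and \eqref{eq:compare} holds with $m_\gamma=p((a,b))$.

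\emph{Counting the visible chords.} Call $\gamma$ \emph{upper} if $e_\gamma(x)<0$; its far side is the part of $S_0$ outside $[a,b]$. Otherwise call it \emph{lower}, and choose the sign so that its far side is the part inside $(a,b)$. Every upper interval contains the first coordinate of $x$, and an interval containing an upper interval is upper. Hence at most one upper chord is visible. The visible lower chords have disjoint intervals. In particular, each class has at most two visible chords.

At most one class contains chords of both types. Indeed, let one such class contain a lower chord $\gamma_1$ and an upper chord $\gamma_2\supset\gamma_1$. An upper chord $\gamma_3$ of a second such class overlaps $\gamma_2$, so the two levels differ. By symmetry, assume that the second level is smaller. Then $\gamma_3\subset\gamma_2$, and $\gamma_3$ is shorter than $\gamma_1$ but not contained in it. So $\gamma_3$ is disjoint from $\gamma_1$, and $2\delta\le L_{\gamma_3}\le L_{\gamma_2}-L_{\gamma_1}<\delta$, a contradiction.

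Put $m_\gamma=1$ for the visible upper chord and for the visible lower chord of the mixed class, if these exist. Put $m_\gamma=p((a,b))$ for the other visible chords. Then $\sum m_\gamma\le3$.

A short visible chord has $G_\gamma(p)\le\frac12L_\gamma^2\,p((a,b))$, so by \eqref{eq:cost} it costs at most $10\delta m_\gamma$. For a visible chord in a heavy class, average \eqref{eq:compare} over $\gamma'$ in that class with the weights $\lambda'$. By \eqref{eq:cost}, its cost is at most
\[
\tfrac12\sum_{\gamma'\text{ in the class}}\lambda'_{\gamma'}G_{\gamma'}(p)+280\,\delta m_\gamma .
\]
Summing over the visible chords gives \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:core}}\label{sec:dual}

First assume that $(p,q)$ takes finitely many values $(p_i,q_i)$, with probabilities $w_i>0$, and that all these measures are carried by a finite set $S_0$ with at least three points. Let $\mathcal M_i=\{r\in\Pc(S_0):\bar r=\bar q_i\}$. By the minimax theorem, the minimum of $\sum_iw_iW(p_i,p_i')$ over $p_i'\in\mathcal M_i$ with $\sum_iw_ip_i'=\E q$ equals
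\begin{equation}\label{eq:dual}
\sup_{\psi:S_0\to\R}\ \sum_iw_i\min_{r\in\mathcal M_i}\big\{W(p_i,r)+r(\psi)-q_i(\psi)\big\}.
\end{equation}

Fix $\psi$. Its lower convex envelope on $\conv S_0$ agrees with $\psi$ on $S_0$, because all points of $S_0$ are extreme. The envelope is affine on the triangles of some triangulation $T$. Subtracting a nonnegative multiple of $|\ell_\gamma|$ removes the jump of its gradient across $\gamma$ and creates no other jump in the polygon. Hence $\psi$ is an affine function plus $\sum_T\lambda_\gamma|\ell_\gamma|$, with $\lambda\ge0$. For $r\in\mathcal M_i$ this gives
\[
r(\psi)-q_i(\psi)=\sum_T\lambda_\gamma\big(G_\gamma(r)-G_\gamma(q_i)\big).
\]
Take $\lambda'$ from Lemma~\ref{lem:trunc}. Let $\Psi$ be a convex $M$-Lipschitz function that differs from $\sum_T\lambda'_\gamma|\ell_\gamma|$ by an affine function.

We next move the barycentre of $p_i$ to $\bar q_i$. If they agree, put $p_i^1=p_i$. Otherwise the ray from $\bar p_i$ through $\bar q_i$ leaves the polygon at a point $z_i$ of an edge $\gamma_i$. Let $r_i$ be the measure on the endpoints of $\gamma_i$ with barycentre $z_i$. Then
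\[
p_i^1:=(1-t_i)p_i+t_ir_i\in\mathcal M_i,\qquad\text{where }t_i|z_i-\bar p_i|=|\bar q_i-\bar p_i|.
\]
As $\ell_{\gamma_i}$ does not change sign on $S_0$, we have $p_i(|\ell_{\gamma_i}|)\le|z_i-\bar p_i|$. Moreover $\Psi$ is convex, and affine on $\gamma_i$. Lemma~\ref{lem:two} and Jensen's inequality give
\begin{align*}
W(p_i,p_i^1)&\le t_iW(p_i,r_i)\le\eta+\kappa_\eta|\bar p_i-\bar q_i|,\\
p_i^1(\Psi)-p_i(\Psi)&\le t_i\big(\Psi(z_i)-\Psi(\bar p_i)\big)\le M|\bar p_i-\bar q_i|.
\end{align*}
Apply Lemma~\ref{lem:trunc}(b) to $p_i^1$, and use $\lambda_\gamma G_\gamma(q_i)\ge\lambda'_\gamma G_\gamma(q_i)$. The $i$-th minimum in \eqref{eq:dual} is then at most $W(p_i,p_i^1)+\eta+p_i^1(\Psi)-q_i(\Psi)$. Therefore \eqref{eq:dual} is at most
\[
2\eta+(\kappa_\eta+M)\,\E|\bar p-\bar q|+M\,W(\E p,\E q).
\]
Replacing $\eta$ by $\eta/2$ proves the finite case, with the stated constants.

In general, approximate $(p,q)$ in $L^1$ by pairs $(p^j,q^j)$ of the above type. The laws of the resulting triples are tight on the compact space $\Pc(S)^3$, and the three conclusions pass to any limit $(p,q,p')$. Replacing $p'$ by $\E[p'\mid p,q]$ preserves them, since $W$ is convex, and defines $p'$ on the original probability space.\qed

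\subsection{Non-compact curves}\label{sec:unbounded}

\begin{proposition}\label{prop:noncompact}
Let $\Phi:Y\to\R^2$ be continuous and injective, with $\Phi(Y)$ connected and in convex position. Let $p,q_k$ be random elements of $\Pc_\Phi(Y)$ such that $\E q_k\to\E p$ in $\Pc_\Phi(Y)$ and $\E|q_k(\Phi)-p(\Phi)|\to0$. Then there are random elements $p_k$ with $p_k(\Phi)=q_k(\Phi)$ a.s., $\E p_k=\E q_k$, and $p_k\to p$ in probability.
\end{proposition}

\begin{proof}
We compactify by a projective map. The infinite set $\Phi(Y)$ lies on the boundary of its closed convex hull $Q$ and has no three collinear points. So $Q$ contains no line, and there is an affine function $h$ with $h(z)\ge1+|z|$ on $Q$. The injective map $\tau(z)=(1,z)/h(z)$ sends $Q$ to a bounded subset of a plane in $\R^3$, and it sends segments to segments.

Let $S$ be the closure of $\tau(\Phi(Y))$. It lies on the boundary of $\conv S$. Near a point of $S$ that is not extreme, this boundary would be a segment. That segment would contain infinitely many points of $\tau(\Phi(Y))$, because this set has no isolated points. This is impossible, so $S$ is in convex position.

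For $r\in\Pc_\Phi(Y)$ define
\[
\hat r:=\frac{(\tau\circ\Phi)_\#\big((h\circ\Phi)\,r\big)}{h(r(\Phi))}\in\Pc(S).
\]
Its barycentre is $\tau(r(\Phi))$. The map $r\mapsto\hat r$ is continuous and injective.

Put $h_k=h(q_k(\Phi))\ge1$, and let $\E_k$ be the expectation with density $h_k/\E h_k$. Then $\E_k\hat q_k=\widehat{\E q_k}\to\widehat{\E p}$. Since $\E|h_k-h(p(\Phi))|\to0$, also $\E_k\hat p\to\widehat{\E p}$. Finally, $h(z')|\tau(z)-\tau(z')|$ is at most a constant times $|z-z'|$ on $Q$. So the barycentres of $\hat p$ and $\hat q_k$ are close in $\E_k$-mean.

Apply Proposition~\ref{prop:core} under $\E_k$, with $\eta=\eta_k\to0$ slowly. We get random measures $r_k$ with barycentre $\tau(q_k(\Phi))$, with $\E_kr_k=\widehat{\E q_k}$, and with
\[
\E W(\hat p,r_k)\le(\E h_k)\,\E_kW(\hat p,r_k)\to0.
\]
Almost surely $r_k$ is carried by the Borel set $\tau(\Phi(Y))$. Define
\[
p_k:=\frac{h_k}{h\circ\Phi}\,\big((\tau\circ\Phi)^{-1}\big)_\#r_k .
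\]
Then $(p_k(1),p_k(\Phi))=h_k\bar r_k=(1,q_k(\Phi))$. Moreover $\E p_k=\E q_k$ and $\hat p_k=r_k$. By Lemma~\ref{lem:tight}, the pairs $(p,p_k)$ are tight in $\Pc_\Phi(Y)^2$. Every limit in law $(p,p')$ satisfies $\hat p=\hat p'$, hence $p=p'$. Thus $p_k\to p$ in probability.
\end{proof}

\subsection{From bands to equalities}\label{sec:bands}

Let $Y$ be an interval and $\Phi=(\id,\varphi)$, with $\varphi$ continuous and strictly convex. The next lemma moves one moment of a feasible kernel towards a target $c$ without overshooting, so that band constraints are preserved. The separation property in its proof is familiar from the theory of shadows \cite{BJ}.

\begin{lemma}\label{lem:band}
Let $p,q$ be random probability measures with intensities $\nu,\nu'\in\Pc_\Phi(Y)$, and let $c$ be an integrable random variable. Consider one of the following cases:
\begin{enumerate}[(a)]
\item $f=\id$ and $\Delta=W(\nu,\nu')$;
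\item $f=\varphi$ and $\Delta=\nu(\varphi-g)+L\big(W(\nu,\nu')+\E|\bar p-\bar q|\big)$, where $g$ is convex and $L$-Lipschitz on $\R$ and $g\le\varphi$ on $Y$.
\end{enumerate}
Then there is a random probability measure $q'$ with intensity $\nu'$ such that $q'(f)$ lies a.s.\ between $q(f)$ and $c$, in case (b) $\bar q'=\bar q$ a.s., and
\[
\E|q'(f)-c|\le3\,\E|p(f)-c|+|\nu(f)-\nu'(f)|+2\Delta .
\]
\end{lemma}

\begin{proof}
It suffices to treat the case where $(p,q,c)$ takes finitely many values $(p_i,q_i,c_i)$, with probabilities $w_i>0$ and finitely supported measures. Indeed, such triples are dense in $L^1$ when measures are compared by the Wasserstein distance for the metric $|\Phi(y)-\Phi(y')|$. One passes to the limit by Lemma~\ref{lem:tight} and Fatou's lemma, and then conditions on $(p,q,c)$.

Consider all families $(q_i')$ that have the required properties except possibly the final inequality. They form a compact set, which contains $(q_i)$. Choose one that minimises $\sum_iw_i|v_i-c_i|$, where $v_i=q_i'(f)$.

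Write $i\to k$ if there is $y\in\supp q_i'$ such that
\begin{itemize}
\item in case (a), $y<b$ for some $b\in\supp q_k'$;
\item in case (b), $a<y<b$ for some $a,b\in\supp q_k'$.
\end{itemize}
If $i\to k$, then $w_iq_i'$ and $w_kq_k'$ can trade a small mass at $y$ against the same mass at $b$ in case (a), or on $\{a,b\}$ with mean $y$ in case (b). This raises $w_iv_i$ and lowers $w_kv_k$ by the same amount.

Let $R$ be the set of indices that can be reached from $\{i:v_i<c_i\}$ by following zero or more arrows. No $k\in R$ has $v_k>c_k$. Otherwise, small trades along a path from some $i$ with $v_i<c_i$ to $k$ would move $v_i$ and $v_k$ towards their targets and leave all other values unchanged, contradicting minimality. Hence
\begin{equation}\label{eq:deficit}
\sum_iw_i(c_i-v_i)^+=\sum_{i\in R}w_i(c_i-v_i)\le\E|p(f)-c|+\sum_{i\in R}w_i\big(p_i(f)-q_i'(f)\big).
\end{equation}
We claim that the last sum is at most $\Delta$. Assume $R\ne\emptyset$ and put $Z=\bigcup_{i\in R}\supp q_i'$.

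In case (a), each $q_k'$ with $k\notin R$ is carried by $(-\infty,z]$, where $z=\min Z$. With $u(y)=\max(y,z)$,
\[
\sum_{i\in R}w_i\bar p_i\le\nu(u)-z\sum_{k\notin R}w_k,
\]
and equality holds with $q',\nu'$ in place of $p,\nu$. Subtracting proves the claim.

In case (b), let $u$ interpolate $g$ linearly between the points of $Z$, with slope $-L$ to the left of $Z$ and $L$ to the right. Then $u$ is convex and $L$-Lipschitz, $u\ge g$, and $u=g$ on $Z$. Since no arrow leaves $R$, the function $u$ is affine on $\conv\supp q_k'$ for every $k\notin R$. By Jensen's inequality,
\[
\sum_{i\in R}w_ip_i(g)\le\nu(u)-\sum_{k\notin R}w_ku(\bar p_k),
\]
again with equality for $q',\nu'$. Subtracting, and using $g\le\varphi$, proves the claim.

Finally, $\sum_iw_i|v_i-c_i|=2\sum_iw_i(c_i-v_i)^++\nu'(f)-\E c$, so the lemma follows from \eqref{eq:deficit}.
\end{proof}

\subsection{Completion of the proofs}

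\begin{proof}[Proof of Theorem \ref{thm:band}]
Let $(\mu^k,\nu^k)\to(\mu,\nu)$ be admissible and let $\pi\in\Pi_A(\mu,\nu)$. By Skorokhod's representation theorem, take $\xi_k\sim\mu^k$ converging a.s.\ to $\xi\sim\mu$. Put $p=\pi_\xi$. Let $q_k$ be the kernel at $\xi_k$ of an arbitrary element of $\Pi_A(\mu^k,\nu^k)$.

Let $f=\id$ for (M) and $f=\varphi$ for (V), and let $c_k$ be the point of $[\alpha(\xi_k),\beta(\xi_k)]$ nearest to $p(f)$. Then $c_k\to p(f)$ a.s. Also $|c_k-p(f)|\le|q_k(f)-p(f)|$, which is uniformly integrable by Lemma~\ref{lem:tight}. So $c_k\to p(f)$ in $L^1$.

For (V), note that $\varphi$ is an increasing limit of convex Lipschitz functions. Apply Lemma~\ref{lem:band}(b), letting $g$ run through such a sequence slowly as $k\to\infty$. We obtain $q_k'$ with
\begin{equation}\label{eq:ready}
\E q_k'=\nu^k,\qquad q_k'\text{ satisfies the constraint at }\xi_k,\qquad\E|\bar q_k'-\bar p|+\E|q_k'(\varphi)-p(\varphi)|\to0.
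\end{equation}
For (M), first apply Lemma~\ref{lem:band}(a) with the target $c_k$. Then apply part (b) to the result, with the auxiliary function $\varphi(y)=g(y)=\sqrt{1+y^2}$ and the target $p(\varphi)$. This gives \eqref{eq:ready} again.

Proposition~\ref{prop:noncompact}, applied to $(\id,\varphi)$, now provides $p_k\to p$ in probability, with intensity $\nu^k$ and satisfying the constraint at $\xi_k$. The kernel $\E[p_k\mid\xi_k]$ defines $\pi^k\in\Pi_A(\mu^k,\nu^k)$, and $J(\pi^k)\to J(\pi)$ by Lemma~\ref{lem:derand}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
\emph{Upper bound.} Realise $(\xi,p)\sim P$ and a pair $(\xi',q)$ with law in $\Lambda(\mu',\nu')$ on one space, with $\E|\xi-\xi'|=W(\mu,\mu')$. Let $c$ be the point of the band of $\xi'$ nearest to $p(\varphi)$, so that $\E|c-p(\varphi)|\le\eps$. Lemma~\ref{lem:band}(b), with $g=\varphi$ on $Y$ and $L=2$, gives a feasible $q'$ with $\E|q'(\Phi)-p(\Phi)|=O(\eps)$. Now apply Proposition~\ref{prop:core} on the parabola with $\eta=\sqrt{\eps\log(1/\eps)}$.

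\emph{Lower bound.} Let $l\ge2$ be an integer, $h=1/l$, and $r_j=\frac12(\delta_{-jh}+\delta_{jh})$ for $0\le j\le l$. Put $u_j=\kappa/(2j+1)$ for $0\le j<l$, $u_{-1}=u_l=0$, and $w_j=u_{j-1}+u_j$. Choose $\kappa$ so that $\sum_jw_j=1$. Then $\kappa\le3/8$, and $\kappa$ is of order $1/\log l$. Define
\[
p_j:=(u_{j-1}r_{j-1}+u_jr_{j+1})/w_j .
\]
We have $\sum_jw_jp_j=\sum_jw_jr_j=:\nu$, and all these measures are centred. The quantity $w_j(p_j(\varphi)-r_j(\varphi))$ vanishes for $0<j<l$, and equals $\pm\kappa h^2$ for $j\in\{0,l\}$.

Let $\mu$ and $\mu'$ give mass $w_j$ to the triples $(0,p_j(\varphi),p_j(\varphi))$ and $(0,r_j(\varphi),r_j(\varphi))$, respectively. Then $W(\mu,\mu')\le\eps:=4\kappa h^2$, and $\sqrt{\eps\log(1/\eps)}$ is of order $h$ as $l\to\infty$. The kernels $p_j$ define an element $P\in\Lambda(\mu,\nu)$.

Under any element of $\Lambda(\mu',\nu)$, the variable $y^2$ has the same law as its conditional expectation, so its conditional variance vanishes. As the conditional mean of $y$ is zero, the kernel is always one of the $r_k$. For $0<j<l$, on the other hand, $|y|$ takes each of the values $(j\pm1)h$ with $p_j$-probability at least $\frac14$. Hence $W(p_j,r_k)\ge h/2$ for all $k$. Since $w_0+w_l\le\frac12$, we get $\operatorname{dist}(P,\Lambda(\mu',\nu))\ge h/4$.
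\end{proof}

\section{Proof of Theorem \ref{thm:class}: the classification}\label{sec:class}

The implication (i)$\Rightarrow$(ii) is contained in Corollary~\ref{cor:value}. Let $N=\dim\Fc$. Feasible first marginals are carried by the affine hull of $\Phi(Y)$, so we may drop redundant coordinates and assume $N=n+1$. If $N=1$, the first marginal is a Dirac mass and all three statements hold. Assume $N\ge2$ and put $v=(1,\Phi):Y\to\R^N$.

Recall that any two points of $Y$ are joined by an arc, that is, an injective path. We use the following consequence, in the spirit of Mairhuber's argument \cite{Mairhuber}.

\begin{lemma}\label{lem:config}
Any finite subset of $Y$ can be moved continuously to any other subset of the same size, with its points staying distinct.
\end{lemma}

\begin{proof}
Let $a$ lie only in the first set and $b$ only in the second. Let $a=y_1,\dots,y_r$ be the points of the first set on an arc from $a$ to $b$, in order. Slide $y_r$ to $b$, then $y_{r-1}$ to $y_r$, and so on. This replaces $a$ by $b$. Repeat.
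\end{proof}

\subsection{Sufficiency}

Assume (iii). If $N=2$, then $\Phi$ is a continuous injection of $Y$ onto an interval. The preimage of a compact subinterval lies on a path, so it is compact. Hence $\Phi$ is a homeomorphism, and Theorem~\ref{thm:band}(M) applies.

If $N=3$, then $\Phi$ is injective and $\Phi(Y)$ has no three collinear points. Any four distinct points satisfy a relation $\sum_j\sigma_jv(y_j)=0$, unique up to scaling, in which no coefficient vanishes. For four points in order on an arc, the signs alternate by Cramer's rule. By continuity and Lemma~\ref{lem:config}, every such relation has two positive and two negative coefficients. So no point of $\Phi(Y)$ lies in the convex hull of three others, and $\Phi(Y)$ is in convex position by Carath\'eodory's theorem.

Define $\xi_k,\xi,p,q_k$ as in the proof of Theorem~\ref{thm:band}. Then $q_k(\Phi)=\xi_k\to\xi=p(\Phi)$ a.s., and in $L^1$ by Lemma~\ref{lem:tight}. Proposition~\ref{prop:noncompact} and Lemma~\ref{lem:derand} give (i).

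\subsection{Necessity of the Chebyshev property}

From now on assume (ii). Let $\mathbf y=(y_1,\dots,y_l)$ be distinct points of $Y$. A \emph{relation} is a vector $\sigma\in\R^l$ with $\sum_j\sigma(j)v(y_j)=0$. We also view it as a signed measure that annihilates $\Fc$. Given finitely many nonempty sets $B_i\subset\{1,\dots,l\}$, define the convex cone
\[
\Kc(\mathbf y):=\Big\{(\sigma_i)_i:\ \text{each $\sigma_i$ is a relation},\quad\sum_i\sigma_i=0,\quad\sigma_i(j)\ge0\text{ for }j\notin B_i\Big\}.
\]
It consists of the directions in which one can perturb a coupling whose kernels have supports $B_i$.

\begin{lemma}\label{lem:cone}
Suppose that there are probability vectors $p_i$ with supports $B_i$ for which the points $x_i=\sum_jp_i(j)\Phi(y_j)$ are distinct. If $\mathbf y^k\to\mathbf y$, then every element of $\Kc(\mathbf y)$ is a limit of elements of $\Kc(\mathbf y^k)$.
\end{lemma}

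The hypothesis holds whenever $\Phi$ is injective and the sets $B_i$ are distinct, because a set with two or more elements allows infinitely many values of $x_i$.

\begin{proof}
Let $\mu^k$ be uniform on the points $x_i^k=\sum_jp_i(j)\Phi(y_j^k)$, and let $\nu^k$ be the average over $i$ of $\sum_jp_i(j)\delta_{y_j^k}$. This sequence is admissible. For large $k$, the kernels of the couplings in $\Pi_A(\mu^k,\nu^k)$ form the polytope $Q^k$ of nonnegative arrays in $(p_i)_i+\Kc(\mathbf y^k)$. Define $Q$ in the same way at $\mathbf y$.

Suppose that some $z\in Q$ stays at positive distance from $Q^k$ along a subsequence. Separate $z$ from $Q^k$ by a unit linear functional, and let $e$ be a limit point of these functionals. Along a further subsequence, $\liminf_k\min_{Q^k}e>e(z)\ge\min_Qe$. The functional $e$ is induced by a bounded continuous cost that is constant near each $(x_i,y_j)$. This contradicts (ii).

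Thus every point of $Q$ is a limit of points of $Q^k$. Apply this to $(p_i+t\sigma_i)_i$ for a small $t>0$.
\end{proof}

\emph{The map $\Phi$ is injective.} Otherwise some level set of $\Phi$ has at least two points. It is closed and is not all of $Y$, so by connectedness it contains a boundary point $y_2$. Let $y_1$ be another of its points. Choose $y_2^k\to y_2$ outside the level set. Along a subsequence, some $f\in\Fc$ vanishes at $y_1$ and $y_2$ and is positive at every $y_2^k$. Let $y_3$ be one of the points $y_2^k$, and put $B_1=\{1\}$, $B_2=\{2,3\}$. Then $x_1\ne x_2$.

The cone $\Kc(y_1,y_2,y_3)$ contains the nonzero element with $\sigma_1=\delta_{y_2}-\delta_{y_1}=-\sigma_2$. Testing $\sigma_1$ against $f$ and $1$ shows that $\Kc(y_1,y_2^k,y_3)=\{0\}$. This contradicts Lemma~\ref{lem:cone}.

\emph{The space $\Fc$ is Chebyshev.} Among $N$-tuples of distinct points, those that carry a nonzero relation form a closed set. This set is also open. Indeed, let $\sigma\ne0$ be a relation at $\mathbf y$, and put $B_1=\{\sigma<0\}$ and $B_2=\{\sigma\ge0\}$. Then $(\sigma,-\sigma)\in\Kc(\mathbf y)$, so by Lemma~\ref{lem:cone} the cone is nonzero at all nearby tuples. Since $\dim\Fc=N$, some $N$-tuple carries no nonzero relation. By Lemma~\ref{lem:config}, none does.

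\subsection{Necessity of the dimension bound}\label{sec:three}

Suppose that $N\ge4$. We work on one arc of $Y$, identified with $[0,1]$. Fix a nondegenerate compact interval $I$ and points
\[
o_1<\dots<o_{N-4}<\min I<\max I<o<b_1<b_2<b_3<b_4 .
\]
Put $O=\{o_1,\dots,o_{N-4},o\}$. The configuration $\mathbf y$ consists of $O$, the points $b_j$, and four variable points $a_1<a_2<a_3<a_4$ of $I$. Identifying points with their indices, we use the five sets
\begin{gather*}
B_0=O\cup\{a_2,a_3,b_2,b_3\},\\
B_1=O\cup\{a_1,a_2,a_3,a_4\},\qquad B_2=O\cup\{a_3,a_4,b_3,b_4\},\\
B_3=O\cup\{b_1,b_2,b_3,b_4\},\qquad B_4=O\cup\{a_1,a_2,b_1,b_2\}.
\end{gather*}
Apart from $O$, they are arranged like the top face and the four side faces of a cube. Each of the points $a_4,b_4,b_1,a_1$ belongs to exactly two of the sets.

\emph{Step 1: signs.} By the Chebyshev property, the determinant of $v$ at increasing $N$-tuples has constant sign, which we may take to be positive. Put
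\[
[y,y',y'']:=\det\big(v(o_1),\dots,v(o_{N-4}),v(y),v(y'),v(y''),v(o)\big).
\]
For an increasing triple in $I\cup\{b_1,\dots,b_4\}$ that contains $r$ of the points $b_j$, this bracket has sign $(-1)^r$. Define elements of $\Fc$ by $f_0=0$ and
\[
f_1=[a_2,a_3,\cdot\,],\qquad f_2=[a_3,b_3,\cdot\,],\qquad f_3=-[b_2,b_3,\cdot\,],\qquad f_4=-[a_2,b_2,\cdot\,].
\]
For $1\le i\le4$, the sign rule gives
\begin{equation}\label{eq:signs}
f_i=0\text{ on }B_i\cap B_0,\qquad f_i>0\text{ on }B_i\setminus B_0,\qquad f_i<0\text{ on }\mathbf y\setminus B_i .
\end{equation}
Consider the positive continuous function
\[
\theta(\mathbf y):=\frac{f_1(a_4)}{f_1(a_1)}\cdot\frac{f_2(b_4)}{f_2(a_4)}\cdot\frac{f_3(b_1)}{f_3(b_4)}\cdot\frac{f_4(a_1)}{f_4(b_1)} .
\]

\emph{Step 2: the cone.} Let $\Lc(\mathbf y)=\Kc(\mathbf y)\cap(-\Kc(\mathbf y))$. It consists of the elements in which each $\sigma_i$ is supported in $B_i$. We claim that
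\begin{equation}\label{eq:dicho}
\Lc(\mathbf y)=\{0\}\ \text{ if }\theta(\mathbf y)\ne1,\qquad\Kc(\mathbf y)=\Lc(\mathbf y)\text{ is a line}\ \text{ if }\theta(\mathbf y)=1.
\end{equation}
Each $B_i$ has $N+1$ points. It thus supports exactly one nonzero relation up to scaling, and no coefficient of this relation on $B_i$ vanishes. Given $\sigma_1$, cancellation at $a_4,b_4,b_1$ determines $\sigma_2,\sigma_3,\sigma_4$ in turn. The identities $\sigma_i(f_i)=0$ and \eqref{eq:signs} give
\begin{align*}
\sigma_2(a_4)&=\sigma_1(a_1)\frac{f_1(a_1)}{f_1(a_4)},&\sigma_3(b_4)&=\sigma_2(a_4)\frac{f_2(a_4)}{f_2(b_4)},\\
\sigma_4(b_1)&=\sigma_3(b_4)\frac{f_3(b_4)}{f_3(b_1)},&-\sigma_4(a_1)&=\sigma_4(b_1)\frac{f_4(b_1)}{f_4(a_1)}=\frac{\sigma_1(a_1)}{\theta}.
\end{align*}
So cancellation at $a_1$ holds if and only if $\sigma_1=0$ or $\theta=1$. When it holds, $\sigma_0=-\sum_{i\ge1}\sigma_i$ is a relation supported in $B_0$. This determines $\Lc(\mathbf y)$.

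If $\theta=1$, we can multiply $f_1,\dots,f_4$ by positive constants so that
\[
f_1(a_4)=f_2(a_4),\quad f_2(b_4)=f_3(b_4),\quad f_3(b_1)=f_4(b_1),\quad f_4(a_1)=f_1(a_1).
\]
Let $\psi=\max_{0\le i\le4}f_i$. By \eqref{eq:signs}, $\psi-f_i$ vanishes on $B_i$ and is positive on $\mathbf y\setminus B_i$. For $\sigma\in\Kc(\mathbf y)$ we have $0=\sum_i\sigma_i(\psi)=\sum_i\sigma_i(\psi-f_i)$, and every term of the last sum is nonnegative. Hence each $\sigma_i$ is supported in $B_i$, which proves \eqref{eq:dicho}.

\emph{Step 3: $\theta$ takes values below and above $1$.} The functions in $\Fc$ that vanish on $O$ form a three-dimensional space. Choose its basis $h=[\,\cdot,b_3,b_4]$, $h_1=[\,\cdot,b_2,b_3]$, and some $h_2$ with $h_2(b_3)=1$. On $I$ we have $h>0$, and we put $t=h_1/h$ and $g=h_2/h$. The bracket is a constant multiple $\kappa\neq0$ of the $3\times3$ determinant of this basis. For $a<a'$ in $I$,
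\[
[a,a',b_3]=\kappa\,h(a)h(a')\big(t(a')-t(a)\big),
\]
so $t$ is strictly monotone. Write $s(a,a')=\frac{g(a')-g(a)}{t(a')-t(a)}$. For $a<a'<a''$ in $I$,
\[
[a,a',a'']=\kappa\,h(a)h(a')h(a'')\big(t(a')-t(a)\big)\big(t(a'')-t(a')\big)\big(s(a',a'')-s(a,a')\big).
\]
So $g$ is a strictly convex or strictly concave function of $t$. The two formulas give
\[
\frac{f_1(a_4)}{f_1(a_1)f_2(a_4)}=\frac1{|\kappa|\,h(a_1)h(a_3)\,|t(a_2)-t(a_1)|}\cdot\frac{|s(a_3,a_4)-s(a_2,a_3)|}{|s(a_2,a_3)-s(a_1,a_2)|}.
\]
Fix $a_1,a_2$ and let $a_3,a_4\downarrow a_2$. Both $s(a_2,a_3)$ and $s(a_3,a_4)$ tend to the same one-sided derivative of $g$ with respect to $t$. This derivative is finite, and it differs from $s(a_1,a_2)$ by strict convexity or concavity. So the displayed ratio tends to $0$. The other factors of $\theta$ have finite positive limits, hence $\theta\to0$.

Next fix $a_3,a_4$ and let $a_1,a_2\uparrow a_3$. The same argument, with $h=[\,\cdot,b_2,b_3]$, $h_1=[\,\cdot,b_1,b_2]$ and $h_2(b_2)=1$, shows that $f_1(a_1)/(f_1(a_4)f_4(a_1))\to0$. Hence $\theta\to\infty$.

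\emph{Step 4: the contradiction.} The set of increasing quadruples in $I$ is connected. By Step~3, there are $\mathbf y^k\to\mathbf y$ with $\theta(\mathbf y)=1$ and $\theta(\mathbf y^k)\ne1$. By \eqref{eq:dicho}, $\Kc(\mathbf y)=\R\sigma$ for some $\sigma\ne0$. Choose a linear functional $e$ with $e(\sigma)=1$. Lemma~\ref{lem:cone} gives $\sigma_\pm^k\in\Kc(\mathbf y^k)$ converging to $\pm\sigma$, and we may rescale them so that $e(\sigma^k_\pm)=\pm1$.

The sum $\sigma_+^k+\sigma_-^k$ lies in $\Kc(\mathbf y^k)$, and it is nonzero because $\Lc(\mathbf y^k)=\{0\}$. Normalise it to unit length and take a limit point. This is a nonzero element of $\Kc(\mathbf y)=\R\sigma$ on which $e$ vanishes, which is absurd. Hence $N\le3$, and Theorem~\ref{thm:class} is proved.\qed

\begin{remark}
For $\Phi(y)=(y,y^2,y^3)$ the counterexample is explicit. Take $o=0$, $(a_j)=(-6,-3,-2,-1)$ and $(b_j)=(1,2,3,u)$. Then $\theta=(u+2)/(2u-4)$. Stability fails as $u\to6$, with five atoms in the first marginal and nine in the second.
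\end{remark}

\appendix
\section{Appendix}\label{sec:app}

The two lemmas below are standard in the theory of the adapted topology; compare \cite{BJMP1,BJMP2,JP}.

\subsection{Tightness of random measures}

\begin{lemma}\label{lem:tight}
Let $p_k$ be random elements of $\Pc_\Phi(Y)$ with $\E p_k\to\nu$ in $\Pc_\Phi(Y)$. Then their laws are tight on $\Pc_\Phi(Y)$, the variables $p_k(|\Phi|)$ are uniformly integrable, and every limit in law has intensity $\nu$.
\end{lemma}

\begin{proof}
The finite measures $(1+|\Phi|)\E p_k$ converge weakly. So there are compact sets $K_j$ such that $g_j=(1+|\Phi|)\mathbf 1_{K_j^c}$ satisfies $\E p_k(g_j)\le4^{-j}$ for all $k$ and all $j\ge1$. The set $\{p:p(g_j)\le R2^{-j}\text{ for all }j\}$ is relatively compact in $\Pc_\Phi(Y)$, and it contains $p_k$ with probability at least $1-1/R$. Uniform integrability follows from $p_k(|\Phi|)\le\max_{K_j}|\Phi|+p_k(g_j)$. For the last claim, test against bounded continuous functions.
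\end{proof}

\subsection{Removing the randomisation}

\begin{lemma}\label{lem:derand}
If $(\xi_k,p_k)\to(\xi,\pi_\xi)$ in law on $X\times\Pc(Y)$, then $(\xi_k,\E[p_k\mid\xi_k])\to(\xi,\pi_\xi)$ in law.
\end{lemma}

\begin{proof}
Metrise $\Pc(Y)$ by the distance $W$ for a bounded metric on $Y$, and let $\eta>0$. Approximate $x\mapsto\pi_x$ by a map that is constant on each of finitely many disjoint compact sets of nearly full total probability, and interpolate with a partition of unity. This gives a continuous $r:X\to\Pc(Y)$ with $\E W(\pi_\xi,r(\xi))\le\eta$. By convexity,
\[
\E W\big(\E[p_k\mid\xi_k],r(\xi_k)\big)\le\E W\big(p_k,r(\xi_k)\big)\longrightarrow\E W\big(\pi_\xi,r(\xi)\big)\le\eta .
\]
Since $(\xi_k,r(\xi_k))\to(\xi,r(\xi))$ in law and $\eta$ is arbitrary, the claim follows.
\end{proof}

\end{document}
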